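\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PK}{{\mathcal P}_n(K)}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\ze}{\zeta}
\newcommand{\ff}{\varphi}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}

\begin{document}

\title[A short proof of the $L^q$ Tur\'an inequality]{A short proof of the Tur\'an--Er\H od type converse Markov inequality in $L^q$ on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tur\'an and Er\H od asked in 1939 how small the derivative of a polynomial of norm $1$ can be when its $n$ zeroes are confined to a convex set. For the maximum norm on a compact convex domain, Hal\'asz and R\'ev\'esz showed that the answer has order $n$. For the $L^q$ norm on the boundary, Glazyrina and R\'ev\'esz proved a lower bound of order $n/\log n$ and conjectured that the logarithm is superfluous.

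We give a short, elementary proof of their theorem. The logarithm does not arise in it, so it proves the conjecture as well.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $K\subset\CC$ be a \emph{compact convex domain}, that is, a compact convex set with nonempty interior. We write $\Gamma$ for its boundary, $d$ for its diameter and $w$ for its minimal width, so that $0<w\le d$. Let $\PK$ be the set of polynomials of exact degree $n\ge1$ with all their zeroes in $K$. With
\[
\|p\|_q:=\Big(\int_\Gamma|p(z)|^q\,|dz|\Big)^{1/q},\qquad
\|p\|_E:=\max_{E}|p|,\qquad \|p\|_\infty:=\|p\|_K=\|p\|_\Gamma,
\]
the \emph{oscillation factor} of $K$ is
\[
M_{n,q}(K):=\inf_{p\in\PK}\frac{\|p'\|_q}{\|p\|_q}\qquad(0<q\le\infty).
\]

Tur\'an \cite{Tur} found that $M_{n,\infty}=n/2$ for the unit disk, whereas for an interval the order is only $\sqrt n$. Er\H od \cite{Er} obtained order $n$ for a wide class of domains, and Levenberg and Poletsky \cite{LP} proved a lower bound of order $\sqrt n$ for all compact convex sets. The order for general domains was determined in \cite{Rev}.

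\begin{othm}[Hal\'asz--R\'ev\'esz]\label{th:HR}
Every compact convex domain satisfies $M_{n,\infty}(K)\ge 0.0003\,wn/d^2$.
\end{othm}

For finite $q$ it is not enough to look at a point where $|p|$ is maximal, and $p'/p$ may vanish at other points of $\Gamma$. Glazyrina and R\'ev\'esz reached order $n$ for domains of positive depth \cite{GR1}, for generalized Er\H od domains \cite{GR2}, and more recently for polygons \cite{GR4}. To our knowledge, the best result covering all domains has been the main theorem of \cite{GR3}, which we quote in its explicit form.

\begin{othm}[Glazyrina--R\'ev\'esz]\label{th:GR}
For every compact convex domain, $q\ge1$ and $n\ge\max(10^{20},d^5/w^5)$,
\[
M_{n,q}(K)\ge\frac1{240\,000}\,\frac{w^2}{d^3}\,\frac n{\log n}.
\]
\end{othm}

They also showed that $M_{n,q}(K)\le 15n/d$ for $q\ge1$, and conjectured that the true order is always $n$; see \cite{GR1} and \cite[Conjecture 1]{GR3}. Our purpose is to give a simple proof of Theorem \ref{th:GR}. It yields the following stronger statement, which confirms the conjecture.

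\begin{theorem}\label{th:main}
Let $K$ be a compact convex domain and $1\le q\le\infty$. Then for all $n\ge1$ and $p\in\PK$,
\[
\|p'\|_q\ge\frac1{4500}\,\frac{w^2}{d^3}\,n\,\|p\|_q .
\]
\end{theorem}

We fix a set $V$ of at most eight boundary points and show that, wherever $|p'/p|$ is small on $\Gamma$, the ratio $|p|/\|p\|_\infty$ is exponentially small in $n\dist(\cdot,V)$. Such points contribute $O(\|p\|_\infty^q/(qn))$ to $\|p\|_q^q$, and $\|p\|_\infty^q/q$ is controlled by the derivative because $p$ has a zero in $K$.

Two ideas come from earlier work. One is Tur\'an's observation that the zeroes all contribute with the same sign to the normal derivative of $\log|p|$. The other is Hal\'asz's idea, used in \cite{Rev,GR3,GR4}, of comparing $|p|$ at a boundary point with its values in a direction slightly tilted from the normal. In particular, our Lemma \ref{l:disk} is modelled on the tilted normal estimate \cite[Lemma 4]{GR3}. We average over a disk instead of maximizing over a chord, and a single inequality then replaces the five classes of zeroes and Chebyshev's lemma. The Nikolskii inequality, the transfinite diameter estimate, the two-point lemma and the covering by small arcs used in \cite{GR3} are not needed.

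The proof occupies Sections \ref{sec:geom}--\ref{sec:proof} and uses none of the results quoted above. Section \ref{sec:concl} is a supplement on the sharp dependence on $w$ and $d$.

\section{Two geometrical facts}\label{sec:geom}

Write $B(z,r)$ for the closed disk with center $z$ and radius $r$, and $|E|$ for the length of $E\subset\Gamma$. The perimeter of convex sets is monotone under inclusion \cite{BF}. Applied to $K\cap B(\ze,r)\subset B(\ze,r)$, this gives
\begin{equation}\label{eq:length}
|\Gamma\cap B(\ze,r)|\le2\pi r\qquad(\ze\in\Gamma,\ r>0).
\end{equation}
For $k=0,\dots,7$ choose a point $v_k\in\Gamma$ where $\Re(ze^{-ik\pi/4})$ attains its maximum over $K$, and put $V:=\{v_0,\dots,v_7\}$. By \eqref{eq:length}, the part of $\Gamma$ within distance $r$ of $V$ has length at most $16\pi r$. Hence
\begin{equation}\label{eq:expint}
\int_\Gamma e^{-\tau\dist(\ze,V)}\,|d\ze|\le\int_0^\infty\tau e^{-\tau r}\,16\pi r\,dr=\frac{16\pi}\tau\qquad(\tau>0).
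\end{equation}

\begin{claim}\label{cl:sector}
Let $\ze\in\Gamma\setminus V$. After a suitable isometry of the plane, we have $\ze=0$ and $K\subset\{\Im z\ge0\}$, and there is an $R\ge\dist(\ze,V)$ such that

{\rm(i)} $x\le R+y$ for all $x+iy\in K$;

{\rm(ii)} $K$ contains the sector $S:=\{re^{i\ff}:0\le r\le wR/(2d),\ \pi/4\le\ff\le3\pi/4\}$.
\end{claim}

\begin{proof}
Move $\ze$ to $0$ and a supporting line at $\ze$ to the real axis, with $K$ above it. Let $b_\pm$ be a point of largest modulus in $K_\pm:=\{x+iy\in K:\pm x\ge y\}$. Reflecting in the imaginary axis if necessary, we may assume that $R:=|b_+|\le|b_-|$. Then (i) holds, since $x\le R$ on $K_+$ and $x<y$ on the rest of $K$.

The eight directions defining $V$ are still equally spaced, so one of them is $e^{-i\gamma}$ with $\pi/4\le\gamma<\pi/2$. As $0\in K$, the corresponding point $v=x+iy$ of $V$ satisfies $x\cos\gamma-y\sin\gamma\ge0$. Thus $v\in K_+$ and $R\ge|v|\ge\dist(\ze,V)>0$.

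By the definition of $w$ there is a point $b_0\in K$ with $\Im b_0\ge w$. Any point $z=b_\pm+t(b_0-b_\pm)$, $0\le t\le1$, of the broken line $b_+b_0b_-$ satisfies $|z|\ge\Im z\ge tw$, whence
\[
R\le|b_\pm|\le|z|+td\le 2d|z|/w .
\]
This broken line runs in $K\setminus\{0\}$ from $K_+$ to $K_-$, so it meets every ray $\arg z=\ff$ with $\pi/4\le\ff\le3\pi/4$. Now (ii) follows by convexity.
\end{proof}

\section{A preparatory estimate of the maximum norm}

\begin{lemma}\label{l:max}
If $p\in\PK$ and $1\le q<\infty$, then
\[
\|p\|_\infty^q\le\frac q2\int_\Gamma|p|^{q-1}|p'|\,|dz| .
\]
\end{lemma}

\begin{proof}
Multiplying $p$ by a unimodular constant, we may assume that $p(\ze)=\|p\|_\infty$ for some $\ze\in\Gamma$. The harmonic function $\Re p$ vanishes somewhere in $K$, so $\Re p(\ze')\le0$ for some $\ze'\in\Gamma$. Along each of the two arcs from $\ze'$ to $\ze$, the Lipschitz function $\max(\Re p,0)^q$ passes from $0$ to $\|p\|_\infty^q$. Its derivative with respect to arc length is at most $q|p|^{q-1}|p'|$ in modulus.
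\end{proof}

\section{An estimate by averaging over a tilted disk}

Let $\ze\in\Gamma\setminus V$ and use the coordinates of Claim \ref{cl:sector}. This is harmless for estimates of $|p|$ and $|p'|$: under the reflection, replace $p(z)$ by $\overline{p(-\bar z)}$. Put
\begin{equation}\label{eq:disk}
h:=\frac{wR}{4d},\qquad s:=\frac w{20d},\qquad c:=h\big(s+i\sqrt{1-s^2}\,\big),\qquad D:=B(c,h/2).
\end{equation}
The points of $D$ have modulus at most $3h/2$, and their arguments differ from $\pi/2$ by at most $\pi/6+\arcsin(1/20)<\pi/4$. Since $S$ has radius $2h$, we have $D\subset S\subset K$.

\begin{lemma}\label{l:disk}
If $p\in\PK$ and $p(\ze)\ne0$, then
\[
\log\frac{\|p\|_D}{|p(\ze)|}\ge h\left(\frac{wn}{20d^2}-11\left|\frac{p'}p(\ze)\right|\right).
\]
\end{lemma}

\begin{proof}
For $a=x+iy\in K\setminus\{0\}$ put $\mu=\mu(a):=\max(|a-c|,h/2)$. By Jensen's formula, $\log\mu$ is the mean value of $\log|z-a|$ over the circle $\partial D$. Clearly
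\[
\mu\le d,\qquad \mu\le|a|+h,\qquad |a|\le\mu+h\le3\mu .
\]
Claim \ref{cl:sector}\,(i) gives $|a|+x\le2\max(x,0)+y\le2R+3y$, so $-x\ge\mu-h-2R-3y$. As $sR=h/5$ and $s\le1/20$, we obtain
\begin{align*}
\mu^2-|a|^2&\ge|a-c|^2-|a|^2\ge h^2-2hsx-2hy\\
&\ge2hs\mu+h(h-2sh-4sR)-2h(1+3s)y\ \ge\ 2hs\mu-2.3\,hy .
\end{align*}
The inequality $\log t\ge1-1/t$, with $t=\mu^2/|a|^2$, now yields
\begin{equation}\label{eq:onezero}
\log\frac{\mu}{|a|}\ge\frac{\mu^2-|a|^2}{2\mu^2}\ge\frac{hs}\mu-\frac{1.15\,hy}{\mu^2}\ge h\left(\frac sd-11\,\frac{\Im a}{|a|^2}\right).
\end{equation}
Sum \eqref{eq:onezero} over the zeroes $a_1,\dots,a_n$ of $p$. The left side becomes the mean value of $\log|p(z)/p(0)|$ over $\partial D$, which is at most $\log(\|p\|_D/|p(0)|)$. On the right side,
\[
\sum_{j=1}^n\frac{\Im a_j}{|a_j|^2}=\Im\frac{p'}p(0)\le\left|\frac{p'}p(0)\right| .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

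It suffices to treat finite $q$, as we may then let $q\to\infty$. Put
\[
\lambda:=\frac{wn}{440d^2},\qquad\tau:=\frac{w^2n}{160d^3},\qquad J:=\int_\Gamma|p|^{q-1}|p'|\,|dz|,
\]
and $\GG:=\{\ze\in\Gamma:|p'(\ze)|\ge\lambda|p(\ze)|\}$. Obviously $\int_\GG|p|^q\,|dz|\le J/\lambda$.

If $\ze\in\Gamma\setminus(\GG\cup V)$, then $p(\ze)\ne0$. Lemma \ref{l:disk} and $h\ge w\dist(\ze,V)/(4d)$ give
\[
\log\frac{\|p\|_\infty}{|p(\ze)|}\ge h\,\frac{wn}{40d^2}\ge\tau\dist(\ze,V).
\]
Hence, by \eqref{eq:expint} and Lemma \ref{l:max},
\[
\int_{\Gamma\setminus\GG}|p|^q\,|dz|\le\|p\|_\infty^q\int_\Gamma e^{-q\tau\dist(\ze,V)}\,|d\ze|\le\frac{qJ}2\cdot\frac{16\pi}{q\tau}=\frac{8\pi}\tau J .
\]
Adding the two parts, and using $w\le d$ and H\"older's inequality, we arrive at
\[
\|p\|_q^q\le(440+1280\pi)\,\frac{d^3}{w^2n}\,J\le4500\,\frac{d^3}{w^2n}\,\|p\|_q^{q-1}\|p'\|_q .
\]
This proves Theorem \ref{th:main}, and with it Theorem \ref{th:GR}.\qed

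\section{Concluding remarks}\label{sec:concl}

Glazyrina and R\'ev\'esz also conjectured that $w^2/d^3$ can be replaced by $w/d^2$ \cite[Conjecture 2]{GR3}, and that the order is $n$ for $0<q<1$ too \cite[Conjecture 1]{GR4}. Both statements follow from Lemma \ref{l:disk} if one is willing to use harmonic measure and the standard nontangential maximal function argument (see \cite{GM} for background).

\begin{theorem}\label{th:sharp}
There is an absolute constant $A\ge1$ such that, for every compact convex domain $K$, all $0<q\le\infty$ and all $n\ge1$,
\[
M_{n,q}(K)\ge\frac{A^{-1/q}}{250}\,\frac w{d^2}\,n .
\]
\end{theorem}

\begin{proof}
Let $p\in\PK$ and $\ze\in\Gamma\setminus V$. Keep the notation \eqref{eq:disk}, and let $T$ be the convex hull of $\ze=0$ and $D$. Then $\|p\|_D\le|p(\ze)|+\frac32h\|p'\|_T$, so Lemma \ref{l:disk} and $\log(1+t)\le t$ give
\begin{equation}\label{eq:pointwise}
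\|p'\|_T\ge\frac{wn}{250d^2}\,|p(\ze)| ,
\end{equation}
the case $p(\ze)=0$ being trivial. This settles $q=\infty$. For finite $q$, consider the subharmonic function $u:=|p'|^{q/2}$ and put
\[
\MM u(\ze):=\sup_{r>0}\frac1r\int_{\Gamma\cap B(\ze,r)}u\,|dz| .
\]
We show that $u\le11\,\MM u(\ze)$ on $T$.

Let $\omega(z,E)$ be the harmonic measure of an arc $E\subset\Gamma$ in the interior of $K$. The angle under which $E$ is seen from $z$ is a bounded nonnegative harmonic function of $z$. By convexity, its lower limit at each inner point of $E$ is at least $\pi$. The maximum principle therefore gives
\begin{equation}\label{eq:hm1}
\omega(z,E)\le\frac{|E|}{\pi\dist(z,E)} .
\end{equation}
If $E$ lies outside $B(0,2r)$, then $\omega(\cdot,E)$ is at most $|E|/(\pi r)$ in $K\cap B(0,r)$ and vanishes on $\Gamma\cap B(0,r)$. Comparison with the harmonic measure of the semicircle in the upper half of $B(0,r)$ yields
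\begin{equation}\label{eq:hm2}
\omega(z,E)\le\frac{|E|}{\pi r}\cdot\frac2\pi\arg\frac{r+z}{r-z}\le\frac{|z|\,|E|}{r^2}\qquad(|z|<r).
\end{equation}

Now take $z\in T\setminus\{0\}$ and write $\rho:=|z|$. Since $\rho\le3h/2$ and $\sin(\pi/12-\arcsin(1/20))>1/5$, we have $\dist(z,\Gamma)\ge\dist(z,\partial S)\ge\rho/5$. By \eqref{eq:hm1} and \eqref{eq:hm2}, the density of $\omega(z,\cdot)$ is at most $5/(\pi\rho)$ on all of $\Gamma$, and at most $4^{-j}/\rho$ outside $B(0,2^{j+1}\rho)$ for each $j\ge1$. Thus
\[
u(z)\le\int_\Gamma u\,d\omega(z,\cdot)\le\Big(\frac{20}\pi+\sum_{j\ge1}4^{-j}2^{j+2}\Big)\MM u(\ze)\le11\,\MM u(\ze),
\]
and by continuity the same bound holds at $z=0$.

Finally, \eqref{eq:length} shows that $\MM$ has norm at most $2\pi$ on $L^\infty(\Gamma)$. Together with Vitali's covering lemma, it also shows that $\MM$ is of weak type $(1,1)$ with constant at most $10\pi$. By Marcinkiewicz interpolation, $\MM$ is bounded on $L^2(\Gamma)$ by an absolute constant. So \eqref{eq:pointwise} gives
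\[
\Big(\frac{wn}{250d^2}\Big)^q\|p\|_q^q\le121\,\|\MM u\|_2^2\le A\|u\|_2^2=A\|p'\|_q^q .\qedhere
\]
\end{proof}

The case $q=\infty$ is Theorem \ref{th:HR} with the constant $0.004$. In the opposite direction, Glazyrina, Goryacheva and R\'ev\'esz \cite{GGR} proved that $M_{n,q}(K)\le C_q\,wn/d^2$ for $n\ge2(1+1/q)(d/w)^2\log(d/w)$. For such $n$, Theorem \ref{th:sharp} is therefore sharp up to a factor depending only on $q$.

\begin{thebibliography}{99}

\bibitem{BF} T. Bonnesen and W. Fenchel, \emph{Theorie der konvexen K\"orper}, Springer, Berlin, 1934.

\bibitem{Er} J. Er\H od, Bizonyos polinomok maximum\'anak als\'o korl\'atj\'ar\'ol, \emph{Mat. Fiz. Lapok} \textbf{46} (1939), 58--82; English translation in \emph{East J. Approx.} \textbf{12} (2006), 477--501.

\bibitem{GM} J. B. Garnett and D. E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{GGR} P. Yu. Glazyrina, Yu. S. Goryacheva and Sz. Gy. R\'ev\'esz, The growth order of the optimal constants in Tur\'an--Er\H od type inequalities in $L^q(K,\mu)$, arXiv:2306.14315.

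\bibitem{GR1} P. Yu. Glazyrina and Sz. Gy. R\'ev\'esz, Tur\'an type oscillation inequalities in $L^q$ norm on the boundary of convex domains, \emph{Math. Inequal. Appl.} \textbf{20} (2017), 149--180.

\bibitem{GR2} P. Yu. Glazyrina and Sz. Gy. R\'ev\'esz, Tur\'an type converse Markov inequalities in $L^q$ on a generalized Er\H od class of convex domains, arXiv:1611.04897.

\bibitem{GR3} P. Yu. Glazyrina and Sz. Gy. R\'ev\'esz, Tur\'an--Er\H od type converse Markov inequalities on general convex domains of the plane in the boundary $L^q$ norm, \emph{Proc. Steklov Inst. Math.} \textbf{303} (2018), 78--104. We follow the statements and numbering of arXiv:1805.04822.

\bibitem{GR4} P. Yu. Glazyrina and Sz. Gy. R\'ev\'esz, Tur\'an type oscillation inequalities in $L^q$ norm on the boundary of convex polygonal domains, arXiv:2407.18404.

\bibitem{LP} N. Levenberg and E. A. Poletsky, Reverse Markov inequality, \emph{Ann. Acad. Sci. Fenn. Math.} \textbf{27} (2002), 173--182.

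\bibitem{Rev} Sz. Gy. R\'ev\'esz, Tur\'an type reverse Markov inequalities for compact convex sets, \emph{J. Approx. Theory} \textbf{141} (2006), 162--173.

\bibitem{Tur} P. Tur\'an, \"Uber die Ableitung von Polynomen, \emph{Compositio Math.} \textbf{7} (1939), 89--95.

\end{thebibliography}

\end{document}
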